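\documentclass[11pt]{article}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ty}{\bar y}
\newcommand{\var}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Asymptotic stability of controlled differential equations:\\
a short proof for rough integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Duc's theorem on the existence of a random attractor
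for a semilinear rough differential equation, and on its reduction to one point
that attracts in both the pullback and the forward sense. The explicit stability
criterion is kept unchanged. Every solution estimate is derived from the sewing
inequality and an ordinary differential equation, with no mild formulation of the
rough equation and no flow transformation.
\end{abstract}

\section{Introduction}

We are concerned with the long-time behavior of the rough differential equation
\begin{equation}\label{rde}
dy_t=[Ay_t+f(y_t)]\,dt+g(y_t)\,dx_t,\qquad t\ge 0,\quad y_0\in\R^d,
\end{equation}
where $A$ is a stable matrix, $x$ is a sample path of a stochastic process lifted
to a rough path, and the integral is that of Gubinelli \cite{gubinelli}.
Extending the Young case \cite{duchong}, Duc \cite[Theorem 1.1]{duc19} showed that
\eqref{rde} has a pullback attractor under an explicit criterion. He also showed
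that the attractor is one point if $g$ is affine, or if $g$ is bounded with small
derivatives. His proof puts the equation in mild form, estimates the rough
convolutions by means of $p$-variation bounds for solutions and their differences
from \cite{duc20}, and applies a discrete Gronwall lemma. For bounded $g$, a
further comparison argument supplies moments of the absorbing radius. Later work
on dissipative drifts \cite{duc22,dhc} uses the Doss--Sussmann transformation,
which needs estimates on the Jacobian of the driftless flow and on its inverse.
See also \cite{ducjost} for Lyapunov functions and \cite{bgv} for singular SPDEs.

Our aim is to prove the theorem without these tools, using three observations.
First, the drift is a contraction in a norm adapted to $A$, and subtracting the
rough integral leaves an ordinary differential equation. So only the supremum of
that integral matters. Second, if the Gubinelli derivative is weighted by the size
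of the driver, then integration and composition obey linear bounds, and one lemma
controls differences of solutions for both kinds of $g$. Third, for bounded $g$ we
cut time also according to the distance travelled under the drift. This distance
is additive, so the logarithm of the Lipschitz constant of the flow grows at most
linearly in the initial value, and no moments of the attractor are needed.

The outer scheme, an absorbing ball followed by contraction of differences, is
that of \cite{duchong,duc19}. Several ingredients are also borrowed: greedy
partitions \cite{cll}, the adapted norm \cite[Section 1.5]{pazy}, subtraction of
the noise as for additive equations \cite{cf}, and the intermediate point in the
proof of Lemma \ref{comp}(i), which appears in the proof of
\cite[Theorem 3.13]{duc19}. The stationarity argument in Lemma \ref{point} is
standard in synchronization by noise, see e.g.\ \cite{fgs}. That bounded noise
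coefficients need no smallness for the mere existence of an attractor is known for
dissipative drifts from \cite{duc22}; see the account in \cite{dhc}.

\subsubsection*{Assumptions and main results}

The hypotheses are as follows.

\medskip
$(\mathbf H_1)$ The eigenvalues of $A\in\R^{d\times d}$ have negative real parts.
We fix $C_A\ge1$ and $\lambda_A>0$ such that $\|e^{At}\|\le C_Ae^{-\lambda_At}$
for $t\ge0$.

\smallskip
$(\mathbf H_2)$ The map $f:\R^d\to\R^d$ is Lipschitz with constant $C_f$. The map
$g:\R^d\to\R^{d\times m}$ is either affine, $g(y)=Cy+g(0)$ with $\|C\|\le C_g$, or
in $C^3_b$, with $C_g:=\max\{\|Dg\|_\infty,\|D^2g\|_\infty,\|D^3g\|_\infty\}$.

\smallskip
$(\mathbf H_3)$ For some $p\in(2,3)$, $\bx=(x,\X)$ is a random continuous
$p$-rough path over an ergodic measure-preserving flow
$(\Omega,\mathcal F,\mathbb P,(\theta_t)_{t\in\R})$, with
$\bx_{s,t}(\theta_r\omega)=\bx_{s+r,t+r}(\omega)$. Its norm \eqref{norm} satisfies
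\[
\Gamma(p):=\big(\E\var{\bx}_{p,[-1,1]}^p\big)^{1/p}<\infty .
\]

\noindent
Throughout, $C_p\ge1$ is any constant for which the sewing inequality
\eqref{sewing} holds, and
\[
\lambda:=\lambda_A-C_AC_f,\qquad L:=\|A\|+C_f,\qquad
\kappa:=\tfrac12C_Ae^{\lambda_A+4L}.
\]
The criterion of \cite[Theorem 1.1]{duc19} then reads
\begin{equation}\label{criterion}
\lambda>\kappa\Big\{\big[4C_pC_g\Gamma(p)\big]^p+4C_pC_g\Gamma(p)\Big\}.
\end{equation}

\begin{theorem}\label{main}
Assume $(\mathbf H_1)$--$(\mathbf H_3)$ and $\lambda>0$, and let $\varphi$ be the
random dynamical system generated by \eqref{rde}.
\begin{itemize}
\item[(i)] If \eqref{criterion} holds, then $\varphi$ has a pullback attractor
$\cA$. For $g\in C^3_b$ this is true even without \eqref{criterion}.
\item[(ii)] If $g$ is affine and \eqref{criterion} holds, then
$\cA(\omega)=\{a(\omega)\}$ almost surely.
\item[(iii)] For every $M\ge1$ there is $\delta>0$ such that
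$\cA(\omega)=\{a(\omega)\}$ almost surely whenever $g\in C^3_b$,
$\|g\|_\infty\le M$ and $C_g\le\delta$.
\end{itemize}
In cases (ii) and (iii), $\cA$ is also a forward attractor.
\end{theorem}

\begin{remark}\label{reading}
This contains \cite[Theorem 1.1]{duc19}. The printed statement and its hypotheses
mention $p\in(1,2)$ and $C^2_b$, which belong to the Young case, while the body of
that paper works with $p\in(2,3)$ and $C^3_b$. Remark \ref{young} covers the Young
case too. We read $\Gamma(p)$ with the full rough path norm, as in
\cite[Section 3.1]{duc19}. The estimates there use $\|g\|_\infty\le C_g$, in which
case one can take $M=1$ in (iii). Remark \ref{examples} shows that the full norm is
needed in $\Gamma(p)$ and that $\delta$ must depend on $M$.
\end{remark}

Section 2 contains the pathwise estimates, and Section 3 deduces the three parts of
Theorem \ref{main} from them. The statement presupposes that \eqref{rde} is well
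posed and generates a continuous random dynamical system. For this we refer to
\cite{rs,brs,duc20}, but we use none of the solution estimates in those papers.
Apart from basic facts on rough paths, the external inputs are the sewing
inequality, Birkhoff's ergodic theorem and the absorbing set criterion for
attractors.

\section{Rough integrals}

In this section the rough path is fixed. Values of paths carry Euclidean norms,
while $A$, $C$ and derivatives of maps carry operator norms; only
submultiplicativity is used. Let $J=[s,t]$ and $q=p/2$. For a two-parameter
function $\Xi$ and $r\ge1$, put
\[
\var{\Xi}_{r,J}:=\sup\Big(\sum_i\|\Xi_{t_i,t_{i+1}}\|^r\Big)^{1/r},
\]
the supremum being over partitions of $J$. For a path $Y$ this is applied to the
increments $Y_{a,b}=Y_b-Y_a$. We omit $J$ when it is clear.

A continuous $p$-rough path is a continuous pair $\bx=(x,\X)$ with
$\X_{a,c}=\X_{a,b}+\X_{b,c}+x_{a,b}\otimes x_{b,c}$ and
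\begin{equation}\label{norm}
X_J:=\var{\bx}_{p,J}:=\big(\var{x}_{p,J}^p+\var{\X}_{q,J}^q\big)^{1/p}<\infty
\end{equation}
for all compact $J$. Thus $\var{x}_p\le X_J$ and $\var{\X}_q\le X_J^2$. The map
$J\mapsto X_J^p$ is a \emph{control}: it is continuous, superadditive and zero on
points \cite[Section 3.3]{lq}. Given a control $\varpi$, we may cut $J$ each time
the value of $\varpi$ since the previous cut reaches $1$. This \emph{greedy
partition} has $N\le1+\varpi(J)$ pieces by superadditivity. We have $\varpi\le1$ on
each piece, with equality on all but possibly the last.

\subsection{Controlled rough paths}

A continuous path $Y$ is \emph{controlled}, with continuous derivative $Y'$, if
$Y'$ has finite $p$-variation and $R^Y_{a,b}:=Y_{a,b}-Y'_ax_{a,b}$ has finite
$q$-variation. If $Y$ takes values in $\R^{d\times m}$, its rough integral exists,
and $E_{a,b}:=\int_a^bY\,dx-Y_ax_{a,b}-Y'_a\X_{a,b}$ satisfies the sewing
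inequality
\begin{equation}\label{sewing}
\|E_{a,b}\|\le C_p\big(\var{x}_{p,[a,b]}\var{R^Y}_{q,[a,b]}
+\var{Y'}_{p,[a,b]}\var{\X}_{q,[a,b]}\big);
\end{equation}
see \cite{gubinelli}, and \cite{fz} for the variation form. We always take
$h(Y)'=Dh(Y)Y'$. A solution of \eqref{rde} is a controlled path $y$ with $y'=g(y)$
that satisfies the integral form of the equation.

We measure controlled paths on $J=[s,t]$ by the weighted seminorm
\[
[Y]:=X_J\big(\|Y'_s\|+\var{Y'}_p\big)+\var{R^Y}_q .
\]
Since $Y_{a,b}=Y'_ax_{a,b}+R^Y_{a,b}$,
\begin{equation}\label{basic}
X_J\|Y'\|_\infty\le[Y],\qquad \var{Y}_p\le[Y],\qquad
\|Y\|_\infty\le\|Y_s\|+[Y].
\end{equation}

\begin{lemma}\label{int}
The path $I=\int_s^\cdot Y\,dx$, with $I'=Y$, satisfies on $J$
\[
\|I\|_\infty\le X_J\big(\|Y_s\|+C_p[Y]\big),\qquad
[I]\le X_J\big(\|Y_s\|+3C_p[Y]\big).
\]
\end{lemma}

\begin{proof}
The $q$-th powers of $\var{R^Y}_{q,[a,b]}$ and $\var{\X}_{q,[a,b]}$ are
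superadditive. So \eqref{sewing} and Minkowski's inequality give
$\var{E}_q\le C_pX_J(\var{R^Y}_q+X_J\var{Y'}_p)$. The first bound now follows from
$I_r=Y_sx_{s,r}+Y'_s\X_{s,r}+E_{s,r}$. For the second,
$R^I_{a,b}=Y'_a\X_{a,b}+E_{a,b}$, so by \eqref{basic}
\[
[I]\le X_J\big(\|Y_s\|+\var{Y}_p\big)+X_J^2\|Y'\|_\infty+\var{E}_q
\le X_J\big(\|Y_s\|+(2+C_p)[Y]\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{comp}
(i) Let $X_J\|Y'\|_\infty\le2$. Let $h$ be a $C^2$ map with
$\|Dh\|,\|D^2h\|\le H$ on a convex set that contains all points within distance
$2$ of $Y(J)$. Then $[h(Y)]\le4H[Y]$.

(ii) Let $g\in C^3_b$. Let $y,\ty$ be controlled paths with $[y],[\ty]\le3$ and
$X_J\|y'\|_\infty,\,X_J\|\ty'\|_\infty\le1$, and put $z=y-\ty$. Then
$[g(y)-g(\ty)]\le80\,C_g(\|z_s\|+[z])$.
\end{lemma}

\begin{proof}
(i) Put $\ell=X_J\|Y'\|_\infty\le\min\{2,[Y]\}$. The product $h(Y)'=Dh(Y)Y'$
satisfies
\[
X_J\big(\|h(Y)'_s\|+\var{h(Y)'}_p\big)
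\le HX_J\big(\|Y'_s\|+\var{Y'}_p\big)+H\ell\var{Y}_p .
\]
With the intermediate point $P=Y_a+Y'_ax_{a,b}$ we have
\[
R^{h(Y)}_{a,b}=\big(h(Y_b)-h(P)\big)+\big(h(P)-h(Y_a)-Dh(Y_a)(P-Y_a)\big),
\]
which has norm at most $H\|R^Y_{a,b}\|+\frac H2\|Y'\|_\infty^2\|x_{a,b}\|^2$. Hence
$\var{R^{h(Y)}}_q\le H\var{R^Y}_q+\frac H2\ell^2$. Adding the two estimates gives
$[h(Y)]\le H(1+\frac32\ell)[Y]\le 4H[Y]$.

(ii) Take any $\sigma>\|z_s\|+[z]$. Put $h(\alpha,\beta)=Dg(\alpha)\beta$ and
$Y^\tau=(\ty+\tau z,\,z/\sigma)$ for $\tau\in[0,1]$. Differentiating
$g(\ty+\tau z)$ and $Dg(\ty+\tau z)(\ty'+\tau z')$ in $\tau$ shows that
\[
g(y)-g(\ty)=\sigma\int_0^1h(Y^\tau)\,d\tau ,
\]
and that the Gubinelli derivatives of the two sides agree. By \eqref{basic},
$[Y^\tau]\le4$, $X_J\|(Y^\tau)'\|_\infty\le2$ and $\|z/\sigma\|_\infty\le1$. On
$\{\|\beta\|\le3\}$ we have $\|Dh\|,\|D^2h\|\le5C_g$. So (i) gives
$[h(Y^\tau)]\le80C_g$. Integrate in $\tau$ and let $\sigma\downarrow\|z_s\|+[z]$.
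\end{proof}

\subsection{Solution estimates}

From now on $\lambda>0$, and $J=[s,t]$ has length at most $1$. The norm
$\|y\|_*:=\sup_{r\ge0}e^{\lambda_Ar}\|e^{Ar}y\|$ satisfies
\[
\|y\|\le\|y\|_*\le C_A\|y\|,\qquad
\|e^{Ar}y\|_*\le e^{-\lambda_Ar}\|y\|_*\quad(r\ge0).
\]
Both solutions and differences of solutions have the form
\begin{equation}\label{form}
z_r=z_s+\int_s^r(Az_u+F_u)\,du+I_r,\qquad \|F_u\|\le C_f\|z_u\|,\qquad r\in J,
\end{equation}
with $F$ continuous, $I$ controlled, $I_s=0$ and $z'=I'$. Indeed, one takes
\begin{align*}
F&=f(y)-f(0), & I_r&=(r-s)f(0)+\textstyle\int_s^rg(y)\,dx && \text{for } z=y,\\
F&=f(y)-f(\ty), & I_r&=\textstyle\int_s^r\big(g(y)-g(\ty)\big)\,dx
&& \text{for } z=y-\ty .
\end{align*}
Here a Lebesgue integral $\int_s^\cdot b_u\,du$ is given Gubinelli derivative zero,
so its seminorm $[\,\cdot\,]$ is at most $\int_J\|b_u\|\,du$.

\begin{lemma}\label{ode}
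If \eqref{form} holds, then
$\|z_t\|_*\le e^{-\lambda(t-s)}\|z_s\|_*+C_A(1+L)\|I\|_\infty$.
\end{lemma}

\begin{proof}
The path $w=z-I$ is $C^1$, and $\|\dot w-Aw\|\le C_f\|w\|+L\|I\|_\infty$. Ordinary
variation of constants gives
\[
\|w_r\|_*\le e^{-\lambda_A(r-s)}\|z_s\|_*
+C_A\int_s^re^{-\lambda_A(r-u)}\big(C_f\|w_u\|_*+L\|I\|_\infty\big)\,du .
\]
Gronwall's inequality for $e^{\lambda_Ar}\|w_r\|_*$ yields
$\|w_t\|_*\le e^{-\lambda(t-s)}\|z_s\|_*+C_AL\|I\|_\infty\int_s^te^{-\lambda(t-u)}du$.
The last integral is at most $1$, and $\|I_t\|_*\le C_A\|I\|_\infty$.
\end{proof}

The next lemma produces the constant $\kappa$ in \eqref{criterion}.

\begin{lemma}\label{step}
Assume \eqref{form}. Suppose that, for some $v\in[0,1]$ and $c\ge0$, the bounds
\begin{equation}\label{hyp}
\|I\|_\infty\le\tfrac v4\big(\|z_s\|+[z]\big)+c,\qquad
[I]\le\tfrac v4\big(\|z_s\|+3[z]\big)+c
\end{equation}
hold on every interval $[s,r]\subset J$. Then
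$\|z_t\|_*\le e^{-\lambda(t-s)+\kappa v}\|z_s\|_*+4\kappa c$.
\end{lemma}

\begin{proof}
Put $B_r=L\int_s^r\|z_u\|\,du$ and $\psi_r=2\|z_s\|+4B_r+4c$. On $[s,r]$ we have
\[
[z]\le B_r+[I]\le B_r+\tfrac14\|z_s\|+\tfrac34[z]+c,
\]
that is, $\|z_s\|+[z]\le\psi_r$. Hence $\|I\|_{\infty,[s,r]}\le\frac v4\psi_r+c$, and
\[
\|z_r\|\le\|z_s\|+B_r+c+\tfrac14\psi_r\le\tfrac34\psi_r .
\]
It follows that $\dot\psi_r=4L\|z_r\|\le3L\psi_r$, so
$\psi_t\le e^{3L}(2\|z_s\|+4c)$ and $\|I\|_\infty\le e^{3L}(\frac v2\|z_s\|+2c)$.
Since $C_A(1+L)e^{3L}\le2\kappa e^{-\lambda_A}\le2\kappa e^{-\lambda(t-s)}$,
Lemma \ref{ode} gives
\[
\|z_t\|_*\le e^{-\lambda(t-s)}\big((1+\kappa v)\|z_s\|_*+4\kappa c\big).\qedhere
\]
\end{proof}

Below, $y$ and $\ty$ are solutions of \eqref{rde}. The letter $K$ denotes constants
that may change from line to line but do not depend on $J$, $\bx$ or the solutions.

\begin{proposition}\label{affine}
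Let $g$ be affine, and put $\xi(X):=\kappa\{(4C_pC_gX)^p+4C_pC_gX\}$. Then
\begin{align}
\|y_t\|_*&\le e^{-\lambda(t-s)+\xi(X_J)}\|y_s\|_*+e^{K(1+X_J^p)},\label{growth}\\
\|y_t-\ty_t\|_*&\le e^{-\lambda(t-s)+\xi(X_J)}\|y_s-\ty_s\|_* .\label{diffaff}
\end{align}
\end{proposition}

\begin{proof}
Put $v(J)=4C_pC_gX_J$, and let $J_1,\dots,J_N$ be the greedy partition of $J$ for
the control $v^p$. Then
\[
v(J_i)\le1,\qquad N\le1+v(J)^p,\qquad
\kappa\sum_iv(J_i)\le\kappa\big(N-1+v(J)\big)\le\xi(X_J).
\]
The integrand is $Cz$ for $z=y-\ty$, and $Cz+g(0)$ for $z=y$. In both cases its
seminorm is at most $C_g[z]$. So Lemma \ref{int} gives \eqref{hyp} on $J_i$ with
$v=v(J_i)$, where $c=0$ in the first case and $c=\|f(0)\|+\|g(0)\|X_J$ in the
second. Applying Lemma \ref{step} on $J_1,\dots,J_N$ in turn gives
\[
\|z_t\|_*\le e^{-\lambda(t-s)+\xi(X_J)}\|z_s\|_*+4\kappa cNe^{\xi(X_J)} .
\]
The last term vanishes in the first case and is at most $e^{K(1+X_J^p)}$ in the
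second.
\end{proof}

\begin{proposition}\label{bounded}
Let $g\in C^3_b$ and $M\ge\max\{1,\|g\|_\infty,C_g\}$. With constants $K$ that
depend on $g$ only through $M$,
\begin{equation}\label{growthb}
\|y_t\|_*\le e^{-\lambda(t-s)+\lambda/2}\|y_s\|_*+K(1+X_J^p).
\end{equation}
If in addition $C_g\le\frac1{44}$, then
\begin{equation}\label{diffb}
\|y_t-\ty_t\|_*\le
\exp\Big\{-\lambda(t-s)+KC_g\big(1+X_J^p+\|y_s\|_*+\|\ty_s\|_*\big)\Big\}
\|y_s-\ty_s\|_* .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eta\in(0,\frac1{24C_pM}]$ so small that
$\varepsilon:=8C_A(1+L)LC_pM\eta\le\frac14\lambda e^{-\lambda}$. In particular
$\varepsilon<\frac12$. The quantity
$B_J(y):=\int_J(L\|y_u\|+\|f(0)\|)\,du$ bounds the distance travelled under the
drift, and it is additive in $J$.

\smallskip
\textbf{Step 1.} Suppose that $X_J\le\eta$. Then $X_J\|y'\|_\infty\le\eta M\le1$, so
$[g(y)]\le4M[y]$ by Lemma \ref{comp}(i). Lemma \ref{int} gives
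$[y]\le B_J(y)+\eta(M+12C_pM[y])\le B_J(y)+\frac12+\frac12[y]$. Therefore, using
Lemma \ref{int} once more,
\begin{equation}\label{local}
[y]\le1+2B_J(y),\qquad
\Big\|\int_s^\cdot g(y)\,dx\Big\|_\infty\le8C_pM\eta\,\big(1+B_J(y)\big).
\end{equation}

\textbf{Step 2.} For general $J$, put $S=\max_J\|y\|_*$. Summing the second bound in
\eqref{local} over the greedy partition for the control $(X_\cdot/\eta)^p$ gives
\[
\Big\|\int_s^\cdot g(y)\,dx\Big\|_\infty
\le8C_pM\eta\,\big(1+(X_J/\eta)^p+LS+\|f(0)\|\big).
\]
Lemma \ref{ode} with $z=y$, applied on $[s,r]$, now yields
\[
\|y_r\|_*\le e^{-\lambda(r-s)}\|y_s\|_*+\varepsilon S+K(1+X_J^p),\qquad r\in J.
\]
Taking the maximum over $r$ gives $S\le2\|y_s\|_*+K(1+X_J^p)$. Insert this at $r=t$.
Then \eqref{growthb} follows, because
$e^{-\lambda(t-s)}+2\varepsilon\le e^{-\lambda(t-s)}(1+\frac\lambda2)$.

\smallskip
\textbf{Step 3.} Let $z=y-\ty$, and consider the control
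$\varpi(J)=(X_J/\eta)^p+B_J(y)+B_J(\ty)$. Suppose first that $\varpi(J)\le1$. On
every $[s,r]\subset J$, \eqref{local} gives $[y],[\ty]\le3$, so Lemmas
\ref{comp}(ii) and \ref{int} apply. They show that
$I=\int_s^\cdot(g(y)-g(\ty))\,dx$ satisfies
\[
\max\{\|I\|_\infty,[I]\}\le\eta(1+240C_p)C_g\big(\|z_s\|+[z]\big)
\le11C_g\big(\|z_s\|+[z]\big).
\]
This implies \eqref{hyp} with $v=44C_g\le1$ and $c=0$.

For general $J$, apply Lemma \ref{step} on each of the $N$ pieces of the greedy
partition for $\varpi$. We get
$\|z_t\|_*\le e^{-\lambda(t-s)+44\kappa C_gN}\|z_s\|_*$. The bound on $S$ from
Step 2, used for $y$ and for $\ty$, gives
$N\le1+\varpi(J)\le K(1+X_J^p+\|y_s\|_*+\|\ty_s\|_*)$. This proves \eqref{diffb}.
\end{proof}

\section{Random attractors}

\subsection{Rough cocycles and ergodic averages}

Let $\varphi(t,\omega)y_0$ be the value at time $t$ of the solution driven by
$\bx(\omega)$ and started from $y_0$ at time $0$. Then
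$\varphi(t,\theta_{-t}\omega)$ is the solution map from time $-t$ to time $0$ for
the driver $\bx(\omega)$.

We recall the usual terminology \cite{arnold,ck}. A random variable $\rho\ge0$ is
\emph{tempered} if $\log^+\rho(\theta_t\omega)=o(|t|)$ as $t\to\pm\infty$, almost
surely. A random set is tempered if it lies in a ball about $0$ of tempered radius.
Write $d(U|V)=\sup_{y\in U}\operatorname{dist}(y,V)$. A \emph{pullback attractor} is
a nonempty compact tempered random set $\cA$ with
$\varphi(t,\omega)\cA(\omega)=\cA(\theta_t\omega)$ such that, for every closed
tempered random set $\hat D$,
\[
d\big(\varphi(t,\theta_{-t}\omega)\hat D(\theta_{-t}\omega)\,\big|\,\cA(\omega)\big)
\to0\qquad(t\to\infty).
\]
It is a \emph{forward attractor} if also
$d(\varphi(t,\omega)\hat D(\omega)\,|\,\cA(\theta_t\omega))\to0$.

We use the following absorbing set criterion \cite{fs,ck}. \emph{Let $\varphi$ be a
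continuous random dynamical system and $\mathcal B$ a compact tempered random set.
Suppose that for each tempered $\hat D$ one has
$\varphi(t,\theta_{-t}\omega)\hat D(\theta_{-t}\omega)\subset\mathcal B(\omega)$ for
all $t\ge t_0(\omega,\hat D)$. Then $\varphi$ has a unique pullback attractor.}

Put $\bar X=X_{[-1,1]}$. Let $\zeta\ge0$ be a nondecreasing function with
$\E\zeta(\bar X)<\infty$. A unit interval is contained in $[u-1,u+1]$ for each of
its points $u$. So, by Birkhoff's theorem for the flow $\theta$ in both time
directions, on an invariant set of full measure
\begin{equation}\label{birk}
\sum_{k=0}^{n-1}\zeta\big(X_{[r+k,r+k+1]}\big)
\le\int_r^{r+n}\zeta\big(\bar X(\theta_u\omega)\big)\,du
=n\,\E\zeta(\bar X)+o(|r|+n),\qquad r\in\R,\ n\in\N .
\end{equation}
Here $o(T)$ denotes a term that, for every $\epsilon>0$, is bounded in absolute
value by $\epsilon T+K_\epsilon(\omega)$. Note that \eqref{birk} does not require
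the time-one map $\theta_1$ to be ergodic.

\subsection{Existence of pullback attractors}

\begin{theorem}\label{attractor}
Assume $(\mathbf H_1)$--$(\mathbf H_3)$ and $\lambda>0$. If $g\in C^3_b$, or if $g$
is affine and \eqref{criterion} holds, then $\varphi$ has a pullback attractor.
\end{theorem}

\begin{proof}
In both cases \eqref{growth} holds with a nondecreasing function $\xi\ge0$ such that
\[
\gamma:=\lambda-\E\xi(\bar X)>0 .
\]
For affine $g$ this follows from Proposition \ref{affine}, \eqref{criterion} and
$\E\bar X\le\Gamma(p)$. For $g\in C^3_b$ it follows from \eqref{growthb}, with
$\xi\equiv\lambda/2$. Cut $[-t,0]$ at the integers and iterate \eqref{growth}. By
\eqref{birk},
\begin{equation}\label{pull}
\|\varphi(t,\theta_{-t}\omega)y\|_*\le e^{-\gamma t+o(t)}\|y\|_*+\rho(\omega),
\end{equation}
where
\[
\rho(\omega):=\sum_{k\ge0}\exp\Big\{-\lambda k+\sum_{j=1}^k\xi\big(X_{[-j,-j+1]}\big)
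+K\big(1+X^p_{[-k-1,-k]}\big)\Big\}.
\]
Apply \eqref{birk} with $\zeta=\xi$, and also with $\zeta(X)=X^p$ and $n=1$. It
shows that the $k$-th exponent in $\rho(\theta_r\omega)$ is at most
$-\gamma k+o(|r|+k)$. Hence, for every $\epsilon\in(0,\gamma)$,
\[
\rho(\theta_r\omega)\le e^{K_\epsilon(\omega)+\epsilon|r|}
\sum_{k\ge0}e^{-(\gamma-\epsilon)k},\qquad r\in\R .
\]
So $\rho$ is finite and tempered. If $\hat D$ is tempered, the first term on the
right of \eqref{pull} tends to zero uniformly in $y\in\hat D(\theta_{-t}\omega)$.
The closed ball of radius $1+\rho(\omega)$ about $0$ therefore satisfies the
absorbing set criterion.
\end{proof}

For the remaining assertions it is enough to look forward in time.

\begin{lemma}\label{point}
Suppose that $\varphi$ has a pullback attractor $\cA$ and that, almost surely,
\begin{equation}\label{shrink}
\lim_{t\to\infty}\diam\varphi(t,\omega)U=0\quad\text{for every bounded }U\subset\R^d.
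\end{equation}
Then $\cA(\omega)=\{a(\omega)\}$ almost surely, and $\cA$ is a forward attractor.
\end{lemma}

\begin{proof}
By invariance, $\diam\cA(\theta_n\omega)=\diam\varphi(n,\omega)\cA(\omega)\to0$
almost surely. These random variables all have the law of $\diam\cA$, so
$\diam\cA=0$ almost surely. Forward attraction is \eqref{shrink} for
$U=\hat D(\omega)\cup\cA(\omega)$.
\end{proof}

\begin{theorem}\label{thmaffine}
In the setting of Theorem \ref{attractor}, let $g$ be affine and assume
\eqref{criterion}. Then $\cA$ is a singleton and a forward attractor.
\end{theorem}

\begin{proof}
Cut $[0,t]$ at the integers. By \eqref{diffaff} and \eqref{birk},
$\|y_t-\ty_t\|_*\le e^{-\gamma t+o(t)}\|y_0-\ty_0\|_*$, with $\gamma>0$ as above and
$o(t)$ independent of the solutions. Hence \eqref{shrink} holds.
\end{proof}

\begin{theorem}\label{thmbounded}
In the setting of Theorem \ref{attractor}, for every $M\ge1$ there is $\delta>0$
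such that $\cA$ is a singleton and a forward attractor whenever $g\in C^3_b$,
$\|g\|_\infty\le M$ and $C_g\le\delta$.
\end{theorem}

\begin{proof}
Let $C_g\le\frac1{44}$, and put $\chi_k=1+X^p_{[k,k+1]}$. By \eqref{growthb},
$\|y_{k+1}\|_*\le e^{-\lambda/2}\|y_k\|_*+K\chi_k$. Summing over $k$ gives
\[
\sum_{k<n}\|y_k\|_*\le\frac1{1-e^{-\lambda/2}}
\Big(\|y_0\|_*+K\sum_{k<n}\chi_k\Big),
\]
and likewise for $\ty$. Cut $[0,t]$ at the integers and apply \eqref{diffb} on each
piece. With $n=\lceil t\rceil$ we obtain
\[
\|y_t-\ty_t\|_*\le\exp\Big\{-\lambda t
+K_0C_g\Big(\|y_0\|_*+\|\ty_0\|_*+\sum_{k<n}\chi_k\Big)\Big\}\|y_0-\ty_0\|_* ,
\]
where $K_0>0$ depends on $g$ only through $M$. By \eqref{birk},
$\sum_{k<n}\chi_k\le(1+\Gamma(p)^p)t+o(t)$. Take
\[
\delta:=\min\Big\{\frac1{44},\ \frac{\lambda}{2K_0(1+\Gamma(p)^p)}\Big\}.
\]
For $C_g\le\delta$ we get $\|y_t-\ty_t\|_*\le e^{-\lambda t/2+o(t)}\|y_0-\ty_0\|_*$,
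uniformly for $y_0,\ty_0$ in a bounded set. Hence \eqref{shrink} holds.
\end{proof}

Theorems \ref{attractor}, \ref{thmaffine} and \ref{thmbounded} together prove
Theorem \ref{main}. The proofs also show that the forward convergence is
exponentially fast.

\begin{remark}\label{young}
The argument applies to Young equations, $1\le p<2$, as well. Take
$X_J=\var{x}_{p,J}$ and $[Y]=\var{Y}_{p,J}$, and drop the Gubinelli derivatives.
Replace \eqref{sewing} by Young's inequality \cite{young},
$\|\int_a^bY\,dx-Y_ax_{a,b}\|\le C_p\var{x}_{p,[a,b]}\var{Y}_{p,[a,b]}$. It gives
$\|I\|_\infty\le X_J(\|Y_s\|+C_p[Y])$ and $[I]\le X_J(\|Y\|_\infty+C_p[Y])$, hence
Lemma \ref{int}. Lemma \ref{comp}(i) becomes the mean value inequality and needs
only a bound on $Dh$, so $g\in C^2_b$ suffices. Everything after that is unchanged.
\end{remark}

\begin{remark}\label{examples}
Let $m=2$, $x\equiv0$ and $\X_{s,t}=(t-s)(e_1\otimes e_2-e_2\otimes e_1)$. This
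rough path satisfies $(\mathbf H_3)$ on a one-point probability space. For
$A=-\mathrm{Id}$, $f=0$ and $g=(g_1,g_2)$, equation \eqref{rde} becomes
$\dot y=-y+(Dg_2\,g_1-Dg_1\,g_2)(y)$.

(i) For $d=1$ and $g(y)=(2/\epsilon,-\epsilon\cos y)$ we have $C_g=\epsilon$ and
$\dot y=-y+2\sin y$. There are three equilibria, however small $\epsilon$ is. So
$\delta$ cannot be chosen independently of $\|g\|_\infty$.

(ii) For $d=2$, $g_1(y)=2y^{(2)}e_1$ and $g_2(y)=2y^{(1)}e_2$ we get
$\dot y=\operatorname{diag}(-5,3)\,y$, which has no attractor although $x\equiv0$.
So $\Gamma(p)$ must take $\X$ into account.
\end{remark}

\begin{thebibliography}{99}

\bibitem{arnold} L. Arnold. \emph{Random Dynamical Systems.} Springer, 1998.

\bibitem{brs} I. Bailleul, S. Riedel, M. Scheutzow. Random dynamical systems, rough
paths and rough flows. \emph{J. Differential Equations} \textbf{262} (2017),
5792--5823.

\bibitem{bgv} A. Blessing Neam\c{t}u, M. Ghani Varzaneh. Random attractors and
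synchronization for singular SPDEs. arXiv:2612.07482.

\bibitem{cll} T. Cass, C. Litterer, T. Lyons. Integrability and tail estimates for
Gaussian rough differential equations. \emph{Ann. Probab.} \textbf{41} (2013),
3026--3050.

\bibitem{cf} H. Crauel, F. Flandoli. Attractors for random dynamical systems.
\emph{Probab. Theory Related Fields} \textbf{100} (1994), 365--393.

\bibitem{ck} H. Crauel, P. Kloeden. Nonautonomous and random attractors.
\emph{Jahresber. Dtsch. Math.-Ver.} \textbf{117} (2015), 173--206.

\bibitem{duc19} L. H. Duc. Asymptotic stability of controlled differential
equations. Part II: rough integrals. arXiv:1905.08236.

\bibitem{duc20} L. H. Duc. Controlled differential equations as rough integrals.
arXiv:2007.06295.

\bibitem{duc22} L. H. Duc. Random attractors for dissipative systems with rough
noises. \emph{Discrete Contin. Dyn. Syst.} \textbf{42} (2022), 1873--1902.

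\bibitem{duchong} L. H. Duc, P. T. Hong. Asymptotic stability of controlled
differential equations. Part I: Young integrals. arXiv:1905.04945.

\bibitem{dhc} L. H. Duc, P. T. Hong, N. D. Cong. Stability criteria for rough
systems. arXiv:2410.07842.

\bibitem{ducjost} L. H. Duc, J. Jost. Strong Lyapunov functions for rough systems.
arXiv:2508.14559.

\bibitem{fgs} F. Flandoli, B. Gess, M. Scheutzow. Synchronization by noise.
\emph{Probab. Theory Related Fields} \textbf{168} (2017), 511--556.

\bibitem{fs} F. Flandoli, B. Schmalfuss. Random attractors for the 3D stochastic
Navier--Stokes equation with multiplicative white noise. \emph{Stochastics
Stochastics Rep.} \textbf{59} (1996), 21--45.

\bibitem{fz} P. Friz, H. Zhang. Differential equations driven by rough paths with
jumps. \emph{J. Differential Equations} \textbf{264} (2018), 6226--6301.

\bibitem{gubinelli} M. Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.}
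\textbf{216} (2004), 86--140.

\bibitem{lq} T. Lyons, Z. Qian. \emph{System Control and Rough Paths.} Oxford
University Press, 2002.

\bibitem{pazy} A. Pazy. \emph{Semigroups of Linear Operators and Applications to
Partial Differential Equations.} Springer, 1983.

\bibitem{rs} S. Riedel, M. Scheutzow. Rough differential equations with unbounded
drift term. \emph{J. Differential Equations} \textbf{262} (2017), 283--312.

\bibitem{young} L. C. Young. An inequality of the H\"older type, connected with
Stieltjes integration. \emph{Acta Math.} \textbf{67} (1936), 251--282.

\end{thebibliography}
\end{document}
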